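\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}
\title{Full Statistics of Form Factors in Chaotic Band Spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the joint distribution of the winding-number form factors of a
periodic lattice whose unit cell is drawn from the circular unitary ensemble.
For a chain of any length, with any number of coupling channels, we prove that
the underlying amplitudes become independent complex Gaussians at all times
comparable to, but different from, the Heisenberg time. Their variances are
given exactly. The form factors are thus exponentially distributed, and a time
average over a single sample reproduces the ensemble mean. In three or more
dimensions, with strong coupling, a different law holds at the Heisenberg time.
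The amplitudes there are an explicit nonlinear function of the short-time
amplitudes of the same sample. Their variance is a Green function of the
classical random walk, and their tails are lighter than Gaussian.
\end{abstract}
\maketitle

\section{Introduction}

A classical particle in a periodic array of connected chaotic cells diffuses.
A quantum particle does the same only until it resolves the energy bands, at the
Heisenberg time of one cell, and then moves ballistically. Dittrich, Mehlig,
Schanz, and Smilansky \cite{dmss} showed that both stages can be read off the
band spectrum, by means of form factors $\widetilde K_n$ that depend on time and
on a winding number $n$. They obtained a universal scaling function by matching
a semiclassical approximation to a stationary-phase approximation at the
Heisenberg time. Such a function describes an average. A form factor, however,
fluctuates by as much as its mean \cite{prange}, so the average alone does not
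say what the spectrum of a given crystal will show.

Here we find the probability law of the form factors, for the random-matrix
model of a chaotic cell without time-reversal symmetry. The limit taken is that
of a large number $M$ of states per cell. Our first result concerns times of
order $M$ away from the Heisenberg time $t=M$. For a chain, whatever its length
and coupling, the $\widetilde K_n(t)$ become independent exponential variables,
with a mean that we give exactly for every $M$. Our second result concerns
strongly coupled lattices of dimension $d\ge3$. At $t=M$ their form factors
have a peak that exceeds the value suggested by the matching procedure by a
factor of order $M^{d/2-1}$. The peak is an echo of the shortest periodic
orbits, and we obtain its limit law, which is not Gaussian.

The mean has been studied before as a problem of parametric correlations, with
the Bloch phase as the parameter. Simons and Altshuler \cite{sa} treated
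extended perturbations, and Smolyarenko, Marchetti, and Simons \cite{sms,mss}
perturbations of any rank. Our formula for the mean reduces to theirs as
$M\to\infty$, and we claim no novelty for these limits. As to fluctuations,
Duits and Johansson \cite{dj} proved that traces of arbitrary powers of
\emph{one} Haar matrix become independent Gaussians; for corrections see
Ref.~\cite{altland}. This settles the case of a single Bloch phase. Several
phases are covered by second-order freeness \cite{mingo}, but only at times that
stay fixed as $M\to\infty$, while the joint level densities of Ref.~\cite{sms}
involve two parameter values. A winding-number amplitude involves the whole
Brillouin zone at a time of order $M$. To our knowledge, its law was not known.

The step that makes the problem tractable is a reduction to pairs of Bloch
phases. Joint Gaussianity at any number of phases follows if the fidelity
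amplitude between any two of them is self-averaging. We prove this for an
arbitrary unitary perturbation. All results are proved for the ensemble. Their
application to an individual billiard rests, as usual, on the random-matrix
conjecture.

\section{The Form Factor and Its Mean}
\label{sec:mean}

Consider a $d$-dimensional lattice with $N\le\infty$ cells along each axis and
cyclic boundary conditions. In one time step, the same Haar-distributed matrix
$U\in{\rm U}(M)$ acts in every cell, and then state $j$ is displaced by a vector
$J_j\in\mathbb Z^d$. In the \emph{nearest-neighbour lattice}, each of the $2d$
unit vectors occurs $L\ge1$ times among the $J_j$, and the other $J_j$ vanish.
For $d=1$ we call it the \emph{chain}. The Floquet operator at Bloch phase
$\theta$ is $D_\theta U$, with
$D_\theta={\rm diag}(e^{-i\theta\cdot J_j})$. Write $p_t(U)=\tr U^t$, and let
$\int_\theta$ be the normalized sum or integral over the Brillouin zone. As in
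Ref.~\cite{dmss}, amplitudes and form factors are defined by
\begin{equation}
\tilde a_n(t)=\int_\theta e^{in\cdot\theta}\,p_t(D_\theta U),\qquad
\widetilde K_n(t)=\frac{|\tilde a_n(t)|^2}{M},\qquad
K_n(t)=\av{\widetilde K_n(t)} .
\end{equation}
Brackets denote averages, and a subscript restricts the average to one variable.
The norm $\|\cdot\|$ of a matrix is its Hilbert--Schmidt norm. We fix
$0<\delta<1/2$, and all estimates refer to $|t|\le M/\delta$ and large $M$.
Positive constants $C,c$ may depend on $\delta$ and $d$. A time $t$, of either
sign, is \emph{regular} if also $|t|\ge\delta M$ and
$\big||t|-M\big|\ge\delta M$.

Let $\chi_{ab}$ be $(-1)^b$ times the character of the hook partition
$(a+1,1^b)$. It vanishes for $b\ge M$. For $b<M$ put
$\hat\chi_{ab}(W)=\chi_{ab}(W)/\chi_{ab}(1)$. We use the standard identities
\cite{mac,de}
\begin{gather}
p_t=\sum_{a+b+1=t}\chi_{ab},\qquad
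\frac{\det(1-yU)}{\det(1-xU)}=1+(x-y)\sum_{a,b\ge0}x^ay^b\chi_{ab}(U),
\label{gen}\\
\av{\chi_{ab}(WU)\overline{\chi_{a'b'}(U)}}_U
=\delta_{aa'}\delta_{bb'}\hat\chi_{ab}(W),\qquad
\av{\chi_{ab}(VWV^\dagger U)}_V=\hat\chi_{ab}(W)\chi_{ab}(U),
\label{schur}
\end{gather}
where $V$ is Haar distributed too.

The normalized characters describe a random walk. Let $w_j$ be the eigenvalues
of $W$. Applying $\sum_jw_j\partial/\partial w_j$ to the generating function in
Eq.~(\ref{gen}) gives
\begin{equation}
(a+b+1)(-1)^b\chi_{ab}(W)=\sum_jw_j\,e_b(w\setminus w_j)\,h_a(w,w_j),
\label{urn}
\end{equation}
with elementary and complete symmetric polynomials $e_b$ and $h_a$. The
variable $w_j$ is omitted in the former and listed twice in the latter. So
$\hat\chi_{ab}(W)$ is the mean product of the $w_i$ over the following random
selection. Choose a state $j$ uniformly. Then choose, uniformly and
independently, a $b$-element subset of the other $M-1$ states (``fermions'') and
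an $a$-element multiset from the list of $M+1$ states in which $j$ appears twice
(``bosons''). Let $P_{ab}(n)$ be the probability that the displacements of all
$a+b+1$ chosen states add up to $n$ modulo $N$. Then
$\hat\chi_{ab}(D_\theta)=\sum_nP_{ab}(n)e^{-in\cdot\theta}$. By
Eq.~(\ref{schur}), the functions
$\int_\theta e^{in\cdot\theta}\chi_{ab}(D_\theta U)$ are orthogonal for distinct
$(a,b,n)$ and have mean square $P_{ab}(n)$. Hence distinct amplitudes are
uncorrelated, and for all $M$, $N$, and $t\ge1$,
\begin{equation}
K_n(t)=\frac1M\sum_{b=0}^{\min(t,M)-1}P_{t-1-b,\,b}(n).
\label{mean}
\end{equation}

We shall need two bounds on this walk. With $t=a+b+1$ and $\bar b=M-1-b$, define
\begin{equation}
\nu=a+\bar b\ge|t-M|,\qquad \rho=a+\min(b,\bar b)=\min(t-1,\nu),
\end{equation}
and measure the distance of a unitary matrix from the scalars by
\begin{equation}
G(W)=\min_{z\in\mathbb C}\|W-z\|^2=M-|\tr W|^2/M\ \ge\ M-|\tr W| .
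\end{equation}
Given $j$, the fermionic occupation numbers are independent Bernoulli variables
of mean $y=b/(M-1)$, conditioned on having sum $b$. The bosonic ones are
independent geometric variables of mean $x=a/M$, conditioned on having sum $a$.
In both cases the prescribed sum is a mode of the unconditioned sum, whose
variance is of order $\min(b,\bar b)$ and $a$, respectively. Binomial and
negative binomial laws are log-concave, and the largest probability of a
log-concave integer variable of variance $v$ lies between $(1+12v)^{-1/2}$ and
$2(1+4v)^{-1/2}$ (Ref.~\cite{bmm}, Theorem~1.1). Each conditioning event thus
has probability at least $cM^{-1/2}$.

Impose each condition by a Fourier integral over a phase $\phi$, and put
$u_i=|1-w_ie^{i\phi}|^2$, so that $\sum_iu_i\ge G(W)$. A fermionic state
contributes a factor of modulus $[1-y(1-y)u_i]^{1/2}$, and a bosonic one a factor
of modulus $[1+x(1+x)u_i]^{-1/2}$. Multiplying them gives the first bound,
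\begin{equation}
|\hat\chi_{ab}(W)|\le CM\exp[-c\rho\,G(W)/M].
\label{charbound}
\end{equation}

The second bound concerns the infinite nearest-neighbour lattice with $L/M$
bounded below. Take either species, let $v$ be the variance of its unconditioned
sum, and group its occupation numbers by displacement. Fix the totals of all
groups except those of $+{\bf e}_1,\dots,+{\bf e}_d$ and $-{\bf e}_1$. The
winding number and the prescribed sum then determine these $d+1$ independent
totals. Each takes a given value with probability at most $C(1+v)^{-1/2}$, while
the conditioning event has probability at least $c(1+v)^{-1/2}$. The species are
independent given $j$, so we may use the one with the larger $v$. This yields
\begin{equation}
\max_nP_{ab}(n)\le C(1+\rho)^{-d/2},
\label{anti}
\end{equation}
where $C$ also depends on the lower bound for $L/M$.

\section{Fidelity Fluctuations}
\label{sec:fid}

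This section estimates the fluctuations of the generalized fidelity amplitude
\begin{equation}
F_{tt'}(W)=\tr[U^t(WU)^{t'}].
\end{equation}
Let $\nabla$ have the components
$\partial_\epsilon f(Ue^{\epsilon E_i})|_{\epsilon=0}$, where the $E_i$ are an
orthonormal basis of anti-Hermitian matrices, and let
$\Delta=\nabla\cdot\nabla$. The eigenvalues of $-\Delta$ are the Casimir
eigenvalues. They are at least $M$ for every nontrivial representation, $2M$ for
the traceless adjoint representation, and $\lambda_{ab}=t(\nu+1)$ for a hook.
The spectral decomposition gives
\begin{equation}
\var f\le\frac{\av{|\nabla f|^2}}{M},\qquad
\av{|f|^2}\le2s\av{|\nabla f|^2}+\av{|e^{s\Delta}f|^2}.
\label{poinc}
\end{equation}
Moreover $e^{s\Delta}f(U)=\av{f(UB_s)}_B$, where the Brownian matrix $B_s$ has a
law invariant under conjugation and inversion. Since $\nabla$ commutes with
$\Delta$, also $\var f(B_s)\le2s\max|\nabla f|^2$.

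Completeness of the $E_i$ implies, for unitary $D$ and $D'$,
\begin{equation}
\nabla p_t(DU)\cdot\nabla p_{t'}(D'U)=-tt'\,\tr[(DU)^t(D'U)^{t'}].
\label{gamma}
\end{equation}
An integration by parts then gives
$t^2\av{F_{-t,t}(W)}=\sum_b\lambda_{ab}\hat\chi_{ab}(W)$ for $t>0$. This is a
finite-$M$ form of the relation between fidelity and parametric correlations
found by Kohler \emph{et al.}~\cite{kohler}. Setting $W=1$ shows that
$\sum_b\lambda_{ab}=t^2M$, so that by Eq.~(\ref{charbound}),
\begin{equation}
|\av{F_{-t,t}(W)}|\le CM^2\exp[-c\min(t-1,|t-M|)\,G(W)/M].
\label{fidmean}
\end{equation}
The gradient of $F_{tt'}$ is a sum of $|t|+|t'|$ terms of norm $\sqrt M$. Hence
\begin{equation}
\var F_{tt'}(W)\le(|t|+|t'|)^2 .
\label{short}
\end{equation}
For times of order $M$ this is no better than $|F_{tt'}|\le M$, and we must gain
a factor of nearly $M$.

Let $t,t'$ be regular. By complex conjugation we may assume $t'>0$. Put
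$W_V=VWV^\dagger$, with $V$ an independent Haar matrix. Then $F_{tt'}(W)$ has the
same law as
\begin{equation}
f=\tr(AY^{t'}),\qquad A=U^t,\quad Y=W_VU .
\label{f}
\end{equation}
We treat first the average $h(U)=\av f_V$, and then the dependence on $V$.

By Eq.~(\ref{schur}),
$\av{p_{t'}(W_VU)}_V=\sum_b\omega_b\chi_{t'-1-b,b}(U)$, where
$\omega_b=\hat\chi_{t'-1-b,b}(W)$ for $b<M$ and $\omega_b=0$ otherwise. This is
a polynomial identity in $U$. Replace $U$ by $U+\epsilon U^{t+1}$ and
differentiate. The left side becomes $t'h$. The right side is acted on by
${\cal L}=\sum_jz_j^{t+1}\partial/\partial z_j$, where the $z_j$ are the
eigenvalues of $U$. Now ${\cal L}$ multiplies the ratio of determinants in
Eq.~(\ref{gen}) by $\sum_{k\ge1}(x^k-y^k)p_{t+k}$. Comparing coefficients for
$a+b+1=t'$, we find
\begin{equation}
{\cal L}\chi_{ab}=p_{t+t'}+\sum_{k=1}^ap_{t+k}\chi_{a-k,b}
-\sum_{k=1}^bp_{t+k}\chi_{a,b-k},
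\end{equation}
and therefore
\begin{equation}
t'h=p_{t+t'}\sum_b\omega_b+\sum_{m=1}^{t'-1}p_{t+t'-m}\,g_m,\qquad
g_m=\sum_{b<m}(\omega_b-\omega_{b+t'-m})\chi_{m-1-b,b}.
\label{h}
\end{equation}

By the Weyl formulas, multiplication by the normalized Vandermonde determinant
maps class functions isometrically to states of $M$ fermions with levels in
$\mathbb Z$. The constant function becomes the filled sea $0,\dots,M-1$, the
function $\chi_{ab}$ becomes a state with one particle-hole pair, and $p_k$ acts
as $\sum_lc^\dagger_{l+k}c_l$. Thus $g_m$ is a sum of at most $M$ one-pair states
with coefficients of modulus at most 2. The first term of Eq.~(\ref{h}) has
standard deviation at most $t'\sqrt M$. A term containing $p_0=M$, if it occurs
in the sum over $m$, has norm at most $2M^{3/2}$.

In the remaining terms, $p_k$ does one of three things. It may annihilate the
pair, which gives a constant. It may move the particle or the hole, which gives
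norm at most $4\sqrt M$ for each $m$. Or it may create a second pair. Counting
all $m$, there are at most $t'M^2$ terms of this last kind. At most four of them
produce the same state, because a term is fixed by saying which particle and
which hole came from $g_m$. Their sum therefore has squared norm at most
$16t'M^2$. Altogether $t'h$ has standard deviation at most $CM^{3/2}$, and so
\begin{equation}
\var h\le CM .
\label{varh}
\end{equation}

We turn to the dependence on $V$, and write $G=G(W)$. Differentiation of
Eq.~(\ref{f}) gives $|\nabla_Vf|=\|[W_V,UY^{t'-1}\Sigma_{t'}]\|$, with
$\Sigma_q=\sum_{j=0}^{q-1}Y^{-j}AY^j$. A scalar may be subtracted from $W_V$ in
the commutator. Thus
\begin{equation}
|\nabla_Vf|^2\le4t'^2G,\qquad|\nabla_Vf|^2\le4\|\Sigma_{t'}\|^2 .
\label{grad}
\end{equation}
For large $G$ the first inequality of Eq.~(\ref{poinc}) is wasteful, because a
very small rotation of $V$ already averages $f$ to nearly zero. To exploit this,
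take $\kappa\ln M\le k\le G/2$, with $\kappa$ a large constant, and define $s$ by
$G(1-e^{-4Ms})=k$. Then $s\le k/(2MG)$. With independent copies $S,S'$ of $B_s$,
the Cauchy--Schwarz inequality and $\|A\|^2=M$ give
\begin{equation}
\av{|e^{s\Delta_V}f|^2}\le M\big\langle\|\av{(W_{VS}U)^{t'}}_S\|^2\big\rangle
=M\av{F_{-t',t'}(\widetilde W)},\qquad\widetilde W=W_{VS}W_{VS'}^\dagger .
\label{smooth}
\end{equation}
The trace of $\widetilde W$ is distributed as
$\tr(B_{2s}WB_{2s}^\dagger W^\dagger)$. Its mean is $M-G+Ge^{-4Ms}=M-k$, and its
variance is at most $16sG\le8k/M$. So $G(\widetilde W)\ge k/2$ outside an event
of probability $32/(kM)$. We use $|F|\le M$ on that event and
Eq.~(\ref{fidmean}) off it. For $\kappa$ large enough, the right side of
Eq.~(\ref{smooth}) is then at most $CM/k$. By Eq.~(\ref{poinc}),
\begin{equation}
\av{|f|^2}\le\frac{k}{MG}\av{|\nabla_Vf|^2}+\frac{CM}{k}.
\label{key}
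\end{equation}
This argument used only that $A$ is unitary and does not depend on $V$.

If $G\ge2\kappa\ln M$, take $k=\kappa\ln M$ and insert the first bound of
Eq.~(\ref{grad}). Otherwise, combine that bound with the first inequality of
Eq.~(\ref{poinc}), applied in $V$, and with Eq.~(\ref{varh}). In both cases we
obtain, \emph{for all regular $t,t'$ and every unitary $W$,}
\begin{equation}
\var F_{tt'}(W)\le CM\ln M .
\label{uniform}
\end{equation}

For a long chain with $L$ of order $M$ this bound falls just short of what we
need. We now improve it for distant Bloch phases. Set $\eta=1/50$, and let
$W=D_\xi$ belong to the chain, with
\begin{equation}
L\sin^2\xi\ge M^{1-4\eta}.
\label{far}
\end{equation}
Then $G\ge2L\sin^2\xi\ge M^{1-4\eta}$. Let $B$ be any independent random unitary
matrix with conjugation-invariant law, and take $A=(BU)^t$ in Eq.~(\ref{f}).
Then $f$ is distributed as $\tr[(BU)^t(WU)^{t'}]$. To bound $\Sigma_{t'}$, we
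study $Q_m=\tr(A^\dagger Y^{-m}AY^m)$ for
$M^{5\eta}\le m<q=\lceil M^{1/4}\rceil$. By conjugation invariance we may set
$V=1$ in $\av{Q_m}$.

Choose two disjoint coordinate subspaces, each with $\lfloor L/2\rfloor$ right
movers and as many left movers, and call their dimension $M_1$. Factor
$W=W_1W_2W_0$, where $W_1$ and $W_2$ act on these subspaces and $W_0$ on the
rest. Substituting $U=W_1^{-1}U_0$ gives $A=(BW_1^{-1}U_0)^t$ and $Y=W_2W_0U_0$.
The pair $(U_0,B)$ has a conjugation-invariant law. We may therefore replace
$W_1$ and $W_2$ by $V_iW_iV_i^\dagger$, with independent Haar matrices $V_i$ on
the two subspaces. Given $(U_0,B)$, the matrices $A$ and $Y$ are now
independent. Since $Q_m$ is the trace of
$(A^\dagger\otimes A)(Y^{-m}\otimes Y^m)$ times the swap operator, the
Cauchy--Schwarz inequality gives
\begin{equation}
|\av{Q_m}|^2\le\big\langle\|\av{A^\dagger\otimes A}_{V_1}\|^2\big\rangle
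\big\langle\|\av{Y^{-m}\otimes Y^m}_{V_2}\|^2\big\rangle
=\av{|F_{-t,t}(\widetilde W_1)|^2}\,\av{|F_{-m,m}(\widetilde W_2)|^2}.
\label{otoc}
\end{equation}
Here $\widetilde W_i$ is conjugate to the quotient of two independently rotated
copies of $W_i$. Its trace has mean $M-\gamma$, where
$\gamma=M_1\sin^2\xi\ge M^{1-4\eta}/2$. Its variance is at most 4, by
Eq.~(\ref{poinc}) on ${\rm U}(M_1)$. So $G(\widetilde W_i)\ge\gamma/2$ outside an
event of probability $16/\gamma^2$, which contributes $O(M^{8\eta})$ to either
factor in Eq.~(\ref{otoc}). Off that event, the means of both fidelity
amplitudes are at most 1, by Eq.~(\ref{fidmean}). Their variances are at most
$CM\ln M$ and $4m^2$, by Eqs.~(\ref{uniform}) and (\ref{short}). Hence
$|\av{Q_m}|\le CM^{3/4}(\ln M)^{1/2}$.

For $|m|<M^{5\eta}$ we use $|Q_m|\le M$. Since $Q_{-m}=\overline{Q_m}$,
\begin{equation}
\av{\|\Sigma_q\|^2}=\sum_{|m|<q}(q-|m|)\av{Q_m}\le Cq^2M^{3/4+5\eta}.
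\end{equation}
The sum $\Sigma_{t'}$ consists of at most $t'/q$ unitary conjugates of $\Sigma_q$
and fewer than $q$ further terms. Thus
$\av{\|\Sigma_{t'}\|^2}\le CM^{11/4+5\eta}$. Now take $k=M^\eta$ in
Eq.~(\ref{key}) and insert the second bound of Eq.~(\ref{grad}). The two terms
are of order $M^{3/4+10\eta}$ and $M^{1-\eta}$. We conclude that \emph{for
regular $t,t'$ and under condition (\ref{far}),}
\begin{equation}
\big\langle|\tr[(BU)^t(D_\xi U)^{t'}]|^2\big\rangle\le CM^{1-\eta}.
\label{farbound}
\end{equation}

\section{Gaussian Regime}
\label{sec:gauss}

We convert these estimates into a limit law by Stein's method in its semigroup
form \cite{np}. Fulman \cite{fulman} used the heat kernel in a related way for
traces of a single matrix. Consider any real linear combination of traces,
\begin{equation}
X=M^{-1/2}\int\mu(dt,d\theta)\,p_t(D_\theta U),\qquad\sigma^2=\av{X^2},
\end{equation}
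where $\mu$ is a complex measure, of total variation $|\mu|$, carried by regular
times of both signs. All hooks in $X$ have $\lambda_{ab}\ge\delta^2M^2$. With
$s_0=(\delta M)^{-2}\ln M$, the function $R=e^{s_0\Delta}X$ therefore satisfies
$\av{R^2}\le\sigma^2/M^2$. Define
\begin{equation}
T=\int_0^{s_0}ds\,\nabla X\cdot\nabla e^{s\Delta}X,\qquad
\psi(u)=\av{e^{iuX}} .
\end{equation}
Writing $X-R=-\int_0^{s_0}ds\,\Delta e^{s\Delta}X$ and integrating by parts, we
get
\begin{equation}
\psi'(u)=-u\av{Te^{iuX}}+i\av{Re^{iuX}},\qquad\av T=\sigma^2-\av{XR}.
\end{equation}
Integration of $(e^{\sigma^2u^2/2}\psi)'$ from 0 to 1 then yields
\begin{equation}
|\av{e^{iX}}-e^{-\sigma^2/2}|\le\tfrac12(\var T)^{1/2}+(\sigma+\sigma^2)/M .
\label{stein}
\end{equation}
By Eq.~(\ref{gamma}), $T$ is a superposition of fidelity amplitudes,
\begin{equation}
T=-\frac1M\int_0^{s_0}ds\iint\mu(dt,d\theta)\,\mu(dt',d\theta')\,tt'\,
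\av{\tr[(D_\theta U)^t(B_sD_{\theta'}U)^{t'}]}_B .
\label{T}
\end{equation}
Each term involves only two Bloch phases. The triangle inequality for standard
deviations and Eq.~(\ref{uniform}) give
\begin{equation}
(\var T)^{1/2}\le C|\mu|^2M^{-1/2}(\ln M)^{3/2}.
\label{varT}
\end{equation}
No property of the $D_\theta$ other than unitarity has been used. Thus
\emph{for arbitrary unitary matrices $D_1,\dots,D_k$ and regular times $t_i$, the
variables $M^{-1/2}\tr(D_iU)^{t_i}$ are asymptotically jointly Gaussian}, with
covariances given by Eqs.~(\ref{gen}) and (\ref{schur}).

For winding-number amplitudes, take a fixed number of distinct pairs $(n_i,t_i)$
with $t_i>0$, fixed complex numbers $c_i$, and
\begin{equation}
X={\rm Re}\sum_ic_i\,\frac{\tilde a_{n_i}(t_i)}{\sqrt{MK_{n_i}(t_i)}} .
\end{equation}
Distinct amplitudes are uncorrelated, and a product of two unconjugated
amplitudes has mean zero by invariance under $U\to e^{i\phi}U$. So
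$\sigma^2=\sum_i|c_i|^2/2$. Also $|\mu|^2\le C/K$, where $K$ is the smallest of
the $K_{n_i}(t_i)$. The right side of Eq.~(\ref{stein}) thus tends to zero if
\begin{equation}
K\,M^{1/2}(\ln M)^{-3/2}\to\infty .
\label{conda}
\end{equation}

For the chain, the number of appreciably populated winding numbers is of order
$\Lambda=\min(N,\sqrt L)$. The natural hypothesis is therefore
\begin{equation}
K\ge\epsilon/\Lambda\quad\text{for some fixed }\epsilon>0 .
\label{condb}
\end{equation}
If $\Lambda\le M^{1/2-\eta}$, it implies Eq.~(\ref{conda}). Otherwise
$L\ge M^{1-2\eta}$ and $N\ge M^{1/2-\eta}$. Then $\xi=\theta-\theta'$ satisfies
Eq.~(\ref{far}) whenever $|\sin\xi|\ge M^{-\eta}$, that is, for all but a
fraction $O(M^{-\eta})$ of the pairs of phases. After the substitution
$U\to D_{\theta'}^{-1}U$, Eq.~(\ref{farbound}) applies to these pairs in
Eq.~(\ref{T}). For the others we keep Eq.~(\ref{uniform}). At each time, $\mu$
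has a density on the Brillouin zone bounded by $CK^{-1/2}\le CM^{1/4}$. Hence
\begin{equation}
(\var T)^{1/2}\le C\sqrt M\,\frac{\ln M}{M}
\left[M^{(1-\eta)/2}+M^{-\eta}(M\ln M)^{1/2}\right]\to0 .
\end{equation}

Convergence of all linear combinations implies joint convergence, and we arrive
at our first result. \emph{Let $M\to\infty$, with the lattice size, the
displacements, and finitely many distinct pairs $(n_i,t_i)$ depending on $M$ in
any way, the $t_i$ being positive and regular. Assume Eq.~(\ref{conda}), or
assume that the lattice is a chain and Eq.~(\ref{condb}) holds. Then the
$\tilde a_{n_i}(t_i)/\sqrt{MK_{n_i}(t_i)}$ converge in law to independent
standard complex Gaussians. In particular, for $x_i\ge0$,}
\begin{equation}
{\rm Prob}\big[\widetilde K_{n_i}(t_i)>x_iK_{n_i}(t_i)\ \text{for all }i\big]
\to\exp\Big(-\sum_ix_i\Big),
\label{main}
\end{equation}
\emph{with $K_n(t)$ given by Eq.~(\ref{mean}).}

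Condition (\ref{condb}) restricts neither $N$ nor $L$. It excludes only winding
numbers of small total weight. Indeed, on the infinite chain
$\sum_nn^2P_{ab}(n)$ is the normalized trace of the square of the generator
${\rm diag}(J_j)$ in the hook representation. This trace is an invariant
quadratic form on traceless generators, fixed by the Casimir eigenvalue:
\begin{equation}
\sum_nn^2P_{ab}(n)=2L\,\frac{\lambda_{ab}-t^2/M}{M^2-1}\le CL .
\end{equation}
If $\Lambda=\sqrt L$, split the sum over $n$ at distance
$\epsilon^{-1/3}\sqrt L$ from the origin and use Chebyshev's inequality. The
values $K_n<\epsilon/\Lambda$ then add up to $O(\epsilon^{2/3})$. If $\Lambda=N$,
they add up to at most $\epsilon$. The sum of all $K_n$ is $\min(t/M,1)$.

The result also justifies comparing the mean with a single spectrum. Let $I$ be
a set of positive regular times on which one of the two conditions holds
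uniformly, with $|I|\to\infty$ however slowly. Then
\begin{equation}
\Big\langle\Big|\frac1{|I|}\sum_{t\in I}
\frac{\widetilde K_n(t)}{K_n(t)}-1\Big|\Big\rangle\to0 .
\label{self}
\end{equation}
To see this, divide $I$ into blocks of $k$ times. The ratios are nonnegative and
have mean 1, as do their limits, so they are uniformly integrable. By
Eq.~(\ref{main}), the mean absolute deviation of a block average is then at most
$k^{-1/2}+o(1)$. This is uniform over blocks, since the times were allowed to be
arbitrary. Letting $k\to\infty$ proves Eq.~(\ref{self}).

Finally, the argument also covers times that stay fixed as $M\to\infty$, where
it recovers a case of Ref.~\cite{mingo}. Omit the factor $M^{-1/2}$ in $X$, take
$s_0=M^{-1}\ln M$, and use Eq.~(\ref{short}). Then
$(\var T)^{1/2}\le Cs_0\to0$, and the $\tilde a_n(t)$ themselves become jointly
Gaussian.

\section{Echo Regime}
\label{sec:echo}

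We now consider times $t=M+k$ with $|k|\le M/2$, on the infinite
nearest-neighbour lattice with $d\ge3$ and $L/M\to\ell>0$. Constants may depend
on $\ell$. The classical walk steps to each neighbour with probability $\ell$ and
otherwise stays in place. Let $\pi_l(n)$ be its distribution after $l$ steps.

For fixed $a,b$, the states chosen in Sec.~\ref{sec:mean} become independent as
$M\to\infty$, so $P_{ab}\to\pi_{a+b+1}$. At fixed times $l$, the amplitudes
$\tilde a_n(l)$ therefore converge to independent centered complex Gaussians
$\zeta_n(l)$ with
\begin{equation}
\av{|\zeta_n(l)|^2}=l\,\pi_l(n).
\end{equation}
The classical walk reappears when $a$ and $\bar b$ are fixed instead. The state
$j$ and the fermions then exhaust all but $\bar b$ states. Since $\sum_jJ_j=0$,
their total displacement is minus that of the states left out. The step law is
symmetric, so
\begin{equation}
P_{ab}\to\pi_\nu\qquad(a,\bar b\text{ fixed}).
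\label{mirror}
\end{equation}
At time $M+k$, the index $\nu$ runs through $|k|,|k|+2,\dots$, taking each value
at most once, and $\rho\ge c\nu$. Equations (\ref{mean}), (\ref{anti}), and
(\ref{mirror}), with dominated convergence at fixed $n$ and $k$, give
\begin{equation}
MK_n(M+k)\le C(1+|k|)^{1-d/2},\qquad
MK_n(M+k)\to\sum_{j\ge0}\pi_{|k|+2j}(n).
\label{green}
\end{equation}

To identify the amplitude itself, set $x=re^{iE}$ and $y=e^{iE}/r$ in
Eq.~(\ref{gen}), with $0<r<1$. Unitarity implies
\begin{equation}
r^M\frac{\det(1-e^{iE}U/r)}{\det(1-re^{iE}U)}
=(-e^{iE})^M\det U\,
\exp\Big(2i\,{\rm Im}\sum_{l\ge1}\frac{r^l}{l}p_l(U)e^{ilE}\Big).
\label{blaschke}
\end{equation}
By Eq.~(\ref{gen}), the coefficient of $e^{itE}$ on the left is
$-(1-r^2)\sum_br^\nu\chi_{ab}(U)$. For any array $\zeta$ of amplitudes, define
\begin{align}
\Phi_l(\theta,E)&=\frac2l\,{\rm Im}\sum_{n}\zeta_n(l)\,e^{ilE-in\cdot\theta},
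\nonumber\\
Z^r_{nk}[\zeta]&=\frac1{1-r^2}\int_\theta\int_0^{2\pi}\frac{dE}{2\pi}\,
e^{in\cdot\theta-ikE}\exp\Big(i\sum_{l\ge1}r^l\Phi_l(\theta,E)\Big).
\label{Z}
\end{align}
Apply Eq.~(\ref{blaschke}) to $D_\theta U$, using $\det D_\theta=1$. It shows
that $(-1)^{M-1}\det U\,Z^r_{nk}[\tilde a]$ is the amplitude $\tilde a_n(M+k)$
with each hook weighted by $r^\nu$. By orthogonality, Eq.~(\ref{anti}), and
$1-r^\nu\le\min(1,(1-r)\nu)$,
\begin{equation}
\Big\langle\big|\tilde a_n(M+k)-(-1)^{M-1}\det U\,Z^r_{nk}[\tilde a]\big|^2
\Big\rangle=\sum_b(1-r^\nu)^2P_{ab}(n)\le C(1-r)^{1/2}.
\label{boot}
\end{equation}
This bound is uniform in $M$. Up to the phase $\det U$, and to any given
mean-square accuracy, the amplitude at the Heisenberg time is thus determined by
orbits whose periods do not grow with $M$.

We can now let $M\to\infty$. Since $\av{|p_l|^2}\le l$, truncating the exponent in
Eq.~(\ref{Z}) at $l_0$ changes $Z^r_{nk}$ by at most
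$2(1-r^2)^{-1}\sum_{l>l_0}r^ll^{-1/2}$ in mean. The truncated expression is a
bounded continuous function of finitely many amplitudes. So $Z^r_{nk}[\tilde a]$
converges in law to $Z^r_{nk}[\zeta]$, with the Gaussian $\zeta$, jointly with
the short-time amplitudes. Moments converge too, as these variables are bounded.
Equation~(\ref{boot}), used for two values of $r$, then shows that
$Z^r_{nk}[\zeta]$ has a mean-square limit $Z_{nk}$ as $r\to1$.

It remains to treat the determinant. Replace $U$ by $e^{i\alpha}U$, with $\alpha$
independent and uniform in $[0,2\pi/M]$. The Haar law is unchanged, and the new
determinant is uniform and independent of $U$. An amplitude at fixed time $l$
changes only by $e^{il\alpha}\to1$. So $(-1)^{M-1}\det U$ converges to a uniform
phase $e^{i\phi}$ independent of $\zeta$.

Together with the uniform approximation (\ref{boot}), this proves our second
result. \emph{For $d\ge3$, $N=\infty$, and $L/M\to\ell>0$, jointly for finitely
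many fixed values of $n$, $l$, and $k$,}
\begin{equation}
\big(\tilde a_n(l),\ \tilde a_n(M+k)\big)\longrightarrow
\big(\zeta_n(l),\ e^{i\phi}Z_{nk}\big)\quad\text{in law},
\label{echo}
\end{equation}
\emph{and $\av{|Z_{nk}|^2}$ is the Green function in Eq.~(\ref{green}).}

The $Z_{nk}$ are Fourier coefficients of an imaginary multiplicative chaos
\cite{jsw}. To show that the limit is not Gaussian, we bound its tails. Each
$\Phi_l(\theta,E)$ is Gaussian with variance $2/l$. Averaging Eq.~(\ref{Z}) over
the times beyond $l$, and letting $r\to1$, gives the conditional mean
\begin{equation}
Z^{(l)}=e^{1+1/2+\dots+1/l}\int_\theta\int_0^{2\pi}\frac{dE}{2\pi}\,
e^{in\cdot\theta-ikE}\,e^{i(\Phi_1+\dots+\Phi_l)},\qquad|Z^{(l)}|\le el .
\end{equation}
This is a martingale converging to $Z_{nk}$. Write $\zeta_n(j)$ as
$\sqrt{j\pi_j(n)}$ times a standard Gaussian, and vary the standard Gaussians with
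$l<j\le2l$ by a vector of length $u$. By Parseval's identity and
$\pi_j(n)\le Cj^{-d/2}$, the exponent of $Z^{(2l)}$ changes by at most
$Cl^{-(d+2)/4}u$ in $L^2(d\theta\,dE)$. So $Z^{(2l)}$ has Lipschitz constant
$Cl^{(2-d)/4}$ in these variables.

A real function $g$ of standard real Gaussians with Lipschitz constant $\beta$
obeys $\av{e^{u(g-\av g)}}\le e^{u^2\beta^2/2}$ \cite{blm}. Apply this
conditionally to the increments from $l$ to $2l$, from $2l$ to $4l$, and so on.
The squared constants sum to at most $Cl^{1-d/2}$. Thus the real and imaginary
parts of $Z_{nk}-Z^{(l)}$ have moment generating functions bounded by
$\exp(Cu^2l^{1-d/2})$. Choosing $l=\lfloor x/(2e)\rfloor$, we obtain
\begin{equation}
{\rm Prob}(|Z_{nk}|>x)\le C\exp(-c\,x^{1+d/2}).
\label{tail}
\end{equation}
The variance of $e^{i\phi}Z_{nk}$ is positive and $1+d/2>2$. Hence this variable
is not Gaussian, and the form factor at the echo is not exponentially
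distributed.

\section{The Large-$M$ Limit of the Mean}

We now compare Eq.~(\ref{mean}) with earlier results for the chain. Let
$M\to\infty$ at fixed $L$ and $\tau=t/M$. The occupation numbers of the $2L$
moving states become independent. Each is the sum of a Bernoulli variable of mean
$y=b/M$ and a geometric variable of mean $x=\tau-y$. For every allowed Bloch
phase $\xi$, therefore,
\begin{equation}
\sum_nK_ne^{in\xi}\to\int_0^{\min(\tau,1)}dy
\left[\frac{1-4y(1-y)\sin^2(\xi/2)}{1+4x(1+x)\sin^2(\xi/2)}\right]^L .
\label{finiteL}
\end{equation}
This agrees with the correlator of Ref.~\cite{mss} for $L$-fold reactance
eigenvalues $\pm\tan(\xi/2)$.

For $N=\infty$ and large $L$, set $g_{\rm uc}=2\pi L$, which is the conductance
parameter of Ref.~\cite{dmss}. On the scale $n\sim\sqrt L$, and in the sense of
weak convergence, Eq.~(\ref{finiteL}) becomes
\begin{equation}
K_n\simeq\frac12\int_{|1-\tau|}^{1+\tau}\frac{dv}{\sqrt{2g_{\rm uc}\tau v}}
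\exp\Big(-\frac{\pi n^2}{2g_{\rm uc}\tau v}\Big).
\label{SA}
\end{equation}
This is the Simons--Altshuler result in the winding-number representation. The
short- and long-time scaling functions of Ref.~\cite{dmss} follow if the integral
is replaced by its midpoint approximation, $v=\max(1,\tau)$. At $\tau=1$ and
$n=0$ that approximation loses a factor $\sqrt2$.

In $d$ dimensions the same matching would give $K_0\sim g_{\rm uc}^{-d/2}$ at
$\tau=1$, which is of order $M^{-d/2}$ for strong coupling. For $d\ge3$,
Eq.~(\ref{green}) shows that the true value is of order $1/M$. For instance, with
$d=3$ and $L=M/6$, the limit of $MK_0(M)$ is the expected number of visits of the
simple cubic walk to its starting point, Watson's constant $1.516\ldots$

\section{Discussion}

For the chain, Eqs.~(\ref{mean}) and (\ref{main}) replace an approximate scaling
function by an exact mean and a joint limit law. They hold before and after the
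Heisenberg time, for short and long chains, and from one coupling channel up to
$L=M/2$. Equation~(\ref{self}) shows that one band structure suffices to measure
the mean.

For $d\ge3$, the echo is a property of the density of states, whose Fourier
coefficients are the $\tilde a_0(t)$. The density oscillates with the mean band
spacing as its period, with an amplitude of the same order as the oscillations
due to the shortest orbits. The idea that short-time dynamics governs the
neighbourhood of the Heisenberg time is due to Andreev and Altshuler \cite{aa}
and to Bogomolny and Keating \cite{bk}, who applied it to averaged two-point
functions. In particular, exponentiating a truncated counting function, as in
Eq.~(\ref{Z}), follows Ref.~\cite{bk}. Equation~(\ref{boot}) makes that
prescription a controlled approximation for the individual sample. It converges
because the classical walk is transient.

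Several cases remain open. We have not determined the law at the Heisenberg time
for $d=1,2$, where the Green function diverges. For $d\ge2$ and regular times,
individual winding numbers are covered only under condition (\ref{conda}), which
fails for large, strongly coupled lattices. Time-reversal-invariant cells need a
different argument, since we have used throughout that $D_\theta U$ is Haar
distributed.

\end{document}
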